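# A short proof of Takahashi's classification of preaisles over complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi classified the preaisles of the bounded derived category of a complete intersection $R$ that contain $R$ and are closed under direct summands. He did so by reducing the problem to Stevenson's classification of thick subcategories. We give a short and elementary proof of this reduction, based on two lemmas about Koszul complexes. We also prove that the classification is compatible with that of Dao and Takahashi for resolving subcategories of modules, without using their theorem.

## 1. Introduction

Let $R$ be a commutative noetherian ring. Let $\mathsf D(R)$ be the bounded derived category of $\operatorname{mod}R$. We identify it with the complexes that have finitely generated total cohomology, inside the derived category of all $R$-modules. Subcategories are nonempty and strictly full.

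- A subcategory of $\mathsf D(R)$ is *suspended* if it is closed under extensions, direct summands and $[1]$. In other words, it is a preaisle closed under direct summands.
- A subcategory of $\mathsf D(R)$ is *resolving* if it contains $R$ and is closed under extensions, direct summands and $[-1]$.
- A subcategory $\mathcal M$ of $\operatorname{mod}R$ is *resolving* if it contains $R$ and is closed under extensions, direct summands and kernels of epimorphisms. We write $\widetilde{\mathcal M}$ for the smallest resolving subcategory of $\mathsf D(R)$ containing $\mathcal M$.

Put $X^*=\mathbf R\mathrm{Hom}_R(X,R)$ and $\sup X=\sup\{i\mid H^i(X)\neq0\}$. For a subcategory $\mathcal C$ of $\mathsf D(R)$, let $\operatorname{thick}\mathcal C$ be its thick closure, and define
$$f_{\mathcal C}(\mathfrak p)=\sup\{\sup X_{\mathfrak p}\mid X\in\mathcal C\}\qquad(\mathfrak p\in\operatorname{Spec}R).$$
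This function is order-preserving. If $R\in\mathcal C$, its values lie in $\mathbb N\cup\{\infty\}$.

### The theorem

**Setup.** The pair $(R,V)$ is of one of the following two kinds.

1. $R$ is locally a hypersurface, and $V=\operatorname{Sing}R$.
2. $R=S/(a_1,\dots,a_c)$, where $S$ is regular of finite Krull dimension and $a_1,\dots,a_c$ is a regular sequence. Here $V$ is the singular locus of the zero scheme of $\sum a_ix_i$ in $\mathbb P^{c-1}_S$.

In both cases $R$ is locally a complete intersection. The theorem refers to two earlier bijections.

Stevenson [S, Theorems 6.13 and 8.8] constructed a bijection
$$\sigma:\{\text{thick subcategories of }\mathsf D(R)\text{ containing }R\}\longrightarrow\{\text{specialization-closed subsets of }V\}.$$
The left side is identified with the set of thick subcategories of the singularity category. In case 1, $\sigma(\mathcal T)$ is the set of primes at which some object of $\mathcal T$ is not perfect.

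Dao and Takahashi [DT, Theorem 1.5] constructed a bijection $\delta$ from the resolving subcategories of $\operatorname{mod}R$ to the pairs $(f,W)$ with $f$ grade-consistent and $W\subseteq V$ specialization-closed. *Grade-consistent* means that $f:\operatorname{Spec}R\to\mathbb N$ is order-preserving and $f(\mathfrak p)\le\operatorname{grade}\mathfrak p$ for all $\mathfrak p$. Their map, obtained from [DT, Theorems 1.2 and 7.4], is
$$\delta(\mathcal M)=\bigl(\varphi_{\mathcal M},\ \sigma(\operatorname{thick}(\mathcal M\cap\mathrm{CM}))\bigr),\qquad
\varphi_{\mathcal M}(\mathfrak p)=\sup\{\operatorname{pd}M_{\mathfrak p}\mid M\in\mathcal M,\ \operatorname{pd}M<\infty\}.$$
Here $\mathrm{CM}$ is the category of maximal Cohen–Macaulay modules. In case 1 they express the first coordinate as $\max_{M\in\mathcal M}(\operatorname{ht}\mathfrak p-\operatorname{depth}M_{\mathfrak p})$ and the second as the infinite projective dimension locus of $\mathcal M$, which is $\sigma(\operatorname{thick}\mathcal M)$. Our proof covers both descriptions.

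**Theorem 1 (Takahashi [T]).** *Let $(R,V)$ be as in the Setup.*

**(a)** *The map $\mathcal X\mapsto\mathcal X^*$ is a bijection from the resolving subcategories of $\mathsf D(R)$ to the preaisles of $\mathsf D(R)$ that contain $R$ and are closed under direct summands.*

**(b)** *The map $\Theta(\mathcal X)=(f_{\mathcal X^*},\sigma(\operatorname{thick}\mathcal X))$ is a bijection from the resolving subcategories of $\mathsf D(R)$ to*
$$\{\text{order-preserving maps }\operatorname{Spec}R\to\mathbb N\cup\{\infty\}\}\times\{\text{specialization-closed subsets of }V\}.$$

**(c)** *If $\mathcal T$ is a thick subcategory containing $R$, then $\Theta(\mathcal T)=(\infty,\sigma(\mathcal T))$.*

**(d)** *If $\mathcal M$ is a resolving subcategory of $\operatorname{mod}R$, then $\widetilde{\mathcal M}\cap\operatorname{mod}R=\mathcal M$ and $\Theta(\widetilde{\mathcal M})=\delta(\mathcal M)$.*

### Previous proofs

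We know of two proofs of the classification. Both use Stevenson's theorem.

Takahashi [T] first classifies the resolving subcategories of perfect complexes. He then splits a general resolving subcategory into a perfect part and a maximal Cohen–Macaulay part. This step uses Gorenstein dimension, approximation triangles, and an earlier theorem on cosyzygies over complete intersections. Finally he matches the maximal Cohen–Macaulay parts with thick subcategories. His proof of (d) uses the classification theorems of [DT].

Hrbek, Lank, Le Gros and Pavon [HLLP] gave an independent proof in 2026. It extends to schemes and to preaisles that need not contain the structure sheaf. It uses the classification of compactly generated aisles in the unbounded derived category, Krause's recollement for the homotopy category of injectives, a local-to-global principle in that category, and a theory of proxy smallness for $t$-structures.

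### What is new

Our contribution is a direct proof of the following criterion, and a short deduction of all of Theorem 1 from it.

**Theorem 2.** *Let $R$ be locally a complete intersection, let $\mathcal A\subseteq\mathsf D(R)$ be suspended, and let $X\in\mathsf D(R)$. Then $X\in\mathcal A$ if and only if $X\in\operatorname{thick}\mathcal A$ and $\sup X_{\mathfrak p}\le f_{\mathcal A}(\mathfrak p)$ for all primes $\mathfrak p$.*

As a statement, this is close to the affine case of the injectivity theorem in [HLLP]. The novelty lies in the proof.

The idea is as follows. Since a high shift of $X$ lies in $\mathcal A$, we may assume $X[1]\in\mathcal A$. Suppose $R$ is a local complete intersection, minimally presented as a quotient of a regular local ring $S$, and let $K$ be its Koszul complex. Then $X\otimes K$ lies in $\mathcal A$ exactly when $R\otimes^{\mathbf L}_S(X\otimes K)$ does. The latter complex is a direct sum of shifts of $K$, so its membership in $\mathcal A$ depends only on $\sup X$. A maximal-counterexample argument then removes $K$ and the localization in a single step.

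Thus we need no classification of subcategories of perfect complexes or of $t$-structures. We also need no gluing of perfect and Cohen–Macaulay parts, and no compact generation or recollements.

Apart from textbook algebra, the proof quotes two results, both also used in [T]. The first is Stevenson's bijection $\sigma$. It is part of the statement of Theorem 1, and we use it only to label thick subcategories by subsets of $V$. The second is a finiteness statement recalled in Section 4, needed only when $\dim R=\infty$.

**Sources of ideas.** Lemma 3 is an analogue for preaisles of the local-global principle in [BIK]. The localization of subcategories in (D) below, and a form of the direct summand argument ending Lemma 3, appear in [DT, T]. The change-of-rings triangle in Lemma 4 is classical. Building perfect complexes from arbitrary ones over a complete intersection goes back to [DGI]; see also [P], and [HLLP] for preaisles. We prove what we need of these ideas below.

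## 2. Four elementary facts

In this section $R$ is any commutative noetherian ring and $\mathcal A\subseteq\mathsf D(R)$ is suspended.

**(A)** *If $A\to B\to C\to A[1]$ is an exact triangle with $A\in\mathcal A$, then $B\in\mathcal A$ if and only if $C\in\mathcal A$.* Indeed, $B$ is an extension of $C$ by $A$, and $C$ is an extension of $A[1]$ by $B$.

**(B)** *One has $\operatorname{thick}\mathcal A=\{X\mid X[n]\in\mathcal A\text{ for }n\gg0\}$.* Indeed, the right side lies between $\mathcal A$ and $\operatorname{thick}\mathcal A$, and it is closed under both shifts, extensions and summands.

For $r\in R$, let $K(r)$ be the complex $R\xrightarrow{r}R$ in degrees $-1$ and $0$. For a finite, possibly empty, sequence $\mathbf x$, let $K(\mathbf x)=\bigotimes_iK(x_i)$ be the Koszul complex, and put $X/\!/\mathbf x=X\otimes_RK(\mathbf x)$. Thus $X/\!/r$ is the cone of $r:X\to X$. Every element of the ideal $(\mathbf x)$ acts null-homotopically on $K(\mathbf x)$, and hence acts as zero on $X/\!/\mathbf x$.

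**(C)** *If $X\in\mathcal A$, then $X/\!/\mathbf x\in\mathcal A$. For any $X$ and any sequence $\mathbf y$ in the ideal $(\mathbf x)$, the object $X/\!/\mathbf x$ is a direct summand of $(X/\!/\mathbf x)/\!/\mathbf y$.* The first claim follows from (A). The second follows by induction on the length of $\mathbf y$, because the cone of $0:Z\to Z$ is $Z\oplus Z[1]$.

For a prime $\mathfrak p$, let $\mathcal A_{\mathfrak p}\subseteq\mathsf D(R_{\mathfrak p})$ consist of the direct summands of the objects $A_{\mathfrak p}$ with $A\in\mathcal A$. Recall that
$$\operatorname{Hom}_{\mathsf D(R)}(X,Y)_{\mathfrak p}\cong\operatorname{Hom}_{\mathsf D(R_{\mathfrak p})}(X_{\mathfrak p},Y_{\mathfrak p}).\tag{1}$$

**(D)** *The subcategory $\mathcal A_{\mathfrak p}$ is suspended.* Only closure under extensions needs proof. Let $B$ be an extension of two objects of $\mathcal A_{\mathfrak p}$. Adding split triangles gives a triangle
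$$A_{\mathfrak p}\to B\oplus B'\to A'_{\mathfrak p}\to A_{\mathfrak p}[1]\qquad\text{with }A,A'\in\mathcal A.$$
By (1), the last map is a unit times $h_{\mathfrak p}$ for some $h:A'\to A[1]$. So $B\oplus B'$ is the localization of $\operatorname{cone}(h)[-1]$, which lies in $\mathcal A$.

## 3. The two lemmas

**Lemma 3.** *Let $R$ be any commutative noetherian ring, let $\mathcal A\subseteq\mathsf D(R)$ be suspended, and let $X\in\mathsf D(R)$. Suppose that for each prime $\mathfrak p$ there is a finite sequence $\mathbf y$ in $\mathfrak pR_{\mathfrak p}$ with $X_{\mathfrak p}/\!/\mathbf y\in\mathcal A_{\mathfrak p}$. Then $X\in\mathcal A$.*

*Proof.* Suppose $X\notin\mathcal A$. Among the finite sequences $\mathbf x$ with $X/\!/\mathbf x\notin\mathcal A$, choose one that generates an ideal maximal for inclusion. Put $\mathfrak p=(\mathbf x)$ and $Z=X/\!/\mathbf x$. Then
$$Z\notin\mathcal A,\qquad\text{but}\qquad Z/\!/r\in\mathcal A\ \text{ for all }r\notin\mathfrak p.\tag{2}$$

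We claim that $\mathfrak p$ is prime. It is proper, since it acts as zero on $Z\ne0$. If $a,b\notin\mathfrak p$, the octahedral axiom gives a triangle
$$Z/\!/a\to Z/\!/(ab)\to Z/\!/b\to(Z/\!/a)[1],$$
so $Z/\!/(ab)\in\mathcal A$. Hence $Z$ is not a summand of $Z/\!/(ab)$, and $ab\notin\mathfrak p$ by (C).

Take $\mathbf y$ for this prime $\mathfrak p$. By (C), $Z_{\mathfrak p}$ is a summand of $Z_{\mathfrak p}/\!/\mathbf y\cong(X_{\mathfrak p}/\!/\mathbf y)/\!/\mathbf x$, which lies in $\mathcal A_{\mathfrak p}$. So the identity of $Z_{\mathfrak p}$ factors through $A_{\mathfrak p}$ for some $A\in\mathcal A$. Clearing denominators by (1), we obtain
$$Z\xrightarrow{u}A\xrightarrow{v}Z\qquad\text{with }vu=r\cdot\mathrm{id}_Z\text{ for some }r\notin\mathfrak p.$$

Let $E$ be the cone of $\binom ru:Z\to Z\oplus A$. The composite of this map with the projection onto $Z$ is $r$. So the octahedral axiom gives a triangle
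$$A\to E\to Z/\!/r\to A[1],$$
and $E\in\mathcal A$ by (2). On the other hand, the automorphism $\left(\begin{smallmatrix}1&-v\\0&1\end{smallmatrix}\right)$ of $Z\oplus A$ carries $\binom ru$ to $\binom0u$. Therefore $E\cong Z\oplus\operatorname{cone}(u)$. This gives $Z\in\mathcal A$, a contradiction. ∎

**Lemma 4.** *Let $(R,\mathfrak m,k)$ be a local complete intersection, and let $K$ be the Koszul complex on a minimal generating sequence of $\mathfrak m$. Let $\mathcal A\subseteq\mathsf D(R)$ be suspended. Let $X\neq0$ satisfy $X[1]\in\mathcal A$, and put $s=\sup X$. Then*
$$X\otimes_RK\in\mathcal A\iff K[-s]\in\mathcal A.$$

*Proof.* Write $\widehat R=S/(a_1,\dots,a_c)$, where $(S,\mathfrak n)$ is a regular local ring and $a_1,\dots,a_c$ is a regular sequence in $\mathfrak n^2$; see [BH, §2.3]. The chosen generators of $\mathfrak m$ lift to a regular system of parameters of $S$. Its Koszul complex $L$ is an $S$-free resolution of $k$, and $\widehat R\otimes_SL=\widehat R\otimes_RK$.

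Represent $X$ by a bounded complex of finitely generated modules, and put $\widehat X=\widehat R\otimes_RX$. For $0\le j\le c$, set
$$Z=\widehat X\otimes_RK=\widehat X\otimes_SL,\qquad S_j=S/(a_1,\dots,a_j),\qquad P_j=\widehat R\otimes^{\mathbf L}_{S_j}Z.$$
We regard $\widehat R$-complexes as $R$-complexes by restriction of scalars. Since $K$ and $X\otimes_RK$ have cohomology of finite length, the maps $K\to\widehat R\otimes_RK$ and $X\otimes_RK\to Z$ are quasi-isomorphisms. In particular, $P_c\cong X\otimes_RK$.

*Step 1: $P_0\in\mathcal A$ if and only if $K[-s]\in\mathcal A$.*

Let $G\to\widehat X$ be an $S$-free resolution. There are quasi-isomorphisms of $S$-complexes
$$Z\longleftarrow G\otimes_SL\longrightarrow G\otimes_Sk.$$
The last one is a complex of $k$-vector spaces. Hence $Z\cong\bigoplus_ik[-i]^{\oplus b_i}$ in $\mathsf D(S)$, a finite sum with $b_i=\dim_kH^i(X\otimes_RK)$. We have $b_i=0$ for $i>s$. Also $H^s(X\otimes_RK)=H^s(X)/\mathfrak mH^s(X)$, so $b_s\ne0$ by Nakayama's lemma.

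Apply $\widehat R\otimes_S^{\mathbf L}-$. Since $\widehat R\otimes_S^{\mathbf L}k\cong\widehat R\otimes_SL\cong K$ in $\mathsf D(R)$, we get
$$P_0\cong\bigoplus_{i\le s}K[-i]^{\oplus b_i}\quad\text{in }\mathsf D(R).$$
Every term is a nonnegative shift of $K[-s]$, and $K[-s]$ itself occurs. This proves Step 1.

*Step 2: for $1\le j\le c$ there is an exact triangle*
$$P_j[1]\to P_{j-1}\to P_j\to P_j[2].\tag{3}$$

Choose a surjective quasi-isomorphism $F\to Z$, where $F$ is a bounded above complex of free $S_{j-1}$-modules. Its kernel $N$ is acyclic. The element $a=a_j$ acts injectively on $F$ and $N$, and as zero on $Z$. So $N/aN$ is acyclic, and the snake lemma gives an exact sequence of $S_j$-complexes
$$0\to Z\to N/aN\to F/aF\to Z\to0.$$
Thus the kernel of $F/aF\to Z$ is isomorphic to $Z[1]$ in $\mathsf D(S_j)$. We obtain a triangle
$$Z[1]\to S_j\otimes^{\mathbf L}_{S_{j-1}}Z\to Z\to Z[2].$$
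Applying $\widehat R\otimes^{\mathbf L}_{S_j}-$ gives (3).

*Step 3: $P_0\in\mathcal A$ if and only if $P_c\in\mathcal A$.*

We have $P_c[1]\cong X[1]\otimes_RK\in\mathcal A$ by (C). By (3), $P_{j-1}[1]$ is an extension of $P_j[1]$ by $P_j[2]$. Descending induction gives $P_j[1]\in\mathcal A$ for all $j$. Now (A), applied to (3), shows that $P_{j-1}\in\mathcal A$ if and only if $P_j\in\mathcal A$.

Steps 1 and 3 together prove the lemma. ∎

## 4. The classification

*Proof of Theorem 2.* The conditions are clearly necessary. Suppose $X$ satisfies them. Then so does $X[n]$ for every $n\ge0$, and $X[n]\in\mathcal A$ for large $n$ by (B). By descending induction on $n$, we may assume $X[1]\in\mathcal A$.

Fix a prime $\mathfrak p$, and let $K$ be the Koszul complex on a minimal generating sequence of $\mathfrak pR_{\mathfrak p}$. By Lemma 3, it suffices to show that $X_{\mathfrak p}\otimes K\in\mathcal A_{\mathfrak p}$.

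We may assume $X_{\mathfrak p}\neq0$. Put $s=\sup X_{\mathfrak p}$. By hypothesis there is $Y\in\mathcal A$ with $t:=\sup Y_{\mathfrak p}\ge s$. Both $Y_{\mathfrak p}[1]$ and $Y_{\mathfrak p}\otimes K$ lie in $\mathcal A_{\mathfrak p}$, so Lemma 4 gives $K[-t]\in\mathcal A_{\mathfrak p}$. Hence $K[-s]\in\mathcal A_{\mathfrak p}$. Lemma 4, now applied to $X_{\mathfrak p}$, gives $X_{\mathfrak p}\otimes K\in\mathcal A_{\mathfrak p}$. ∎

For each prime $\mathfrak p$, let $K(\mathfrak p)$ be the Koszul complex over $R$ on some generating sequence of $\mathfrak p$.

**Corollary 5.** *Let $R$ be locally a complete intersection. The map $\mathcal A\mapsto(f_{\mathcal A},\operatorname{thick}\mathcal A)$ is a bijection from the suspended subcategories containing $R$ to the pairs $(f,\mathcal T)$, where $f:\operatorname{Spec}R\to\mathbb N\cup\{\infty\}$ is order-preserving and $\mathcal T$ is a thick subcategory containing $R$. Moreover, such an $\mathcal A$ contains $K(\mathfrak p)[-n]$ for every integer $n\le f_{\mathcal A}(\mathfrak p)$.*

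*Proof.* The map is injective by Theorem 2. Given $(f,\mathcal T)$, put
$$\mathcal A=\{X\in\mathcal T\mid\sup X_{\mathfrak q}\le f(\mathfrak q)\text{ for all primes }\mathfrak q\}.$$
This subcategory is suspended, and $f_{\mathcal A}\le f$. Since $f\ge0$, it contains $R$ and a shift of each object of $\mathcal T$. So $\operatorname{thick}\mathcal A=\mathcal T$.

The complex $K(\mathfrak p)[-n]$ lies in $\mathcal T$, because $R$ does. Its localization at $\mathfrak q$ has supremum $n$ if $\mathfrak q\supseteq\mathfrak p$, and is zero otherwise. As $f$ is order-preserving, this complex lies in $\mathcal A$ whenever $n\le f(\mathfrak p)$. This proves $f_{\mathcal A}=f$, and also the last assertion. ∎

We now recall Gorenstein duality. A ring $R$ as in the Setup is locally Gorenstein. For $M\in\operatorname{mod}R$, local duality [BH, §3.5] gives
$$\sup(M^*)_{\mathfrak p}=\operatorname{ht}\mathfrak p-\operatorname{depth}M_{\mathfrak p}.\tag{4}$$
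The right side is bounded above independently of $\mathfrak p$. This is obvious if $\dim R<\infty$. In general it follows from [AIL, Theorem 1.1], which says that $\sup_{\mathfrak p}(\operatorname{depth}R_{\mathfrak p}-\operatorname{depth}M_{\mathfrak p})<\infty$ for any finitely generated module over a commutative noetherian ring.

Hence $(-)^*$ preserves $\mathsf D(R)$. The natural map $X\to X^{**}$ is an isomorphism, since it is one over each Gorenstein local ring $R_{\mathfrak p}$. So $(-)^*$ is an exact duality of $\mathsf D(R)$.

*Proof of Theorem 1(a)–(c).* The duality fixes $R$, preserves extensions and summands, and exchanges $[1]$ with $[-1]$. This proves (a).

The duality also permutes the thick subcategories containing $R$, and $(\operatorname{thick}(\mathcal X^*))^*=\operatorname{thick}\mathcal X$. So (a) and Corollary 5 show that $\mathcal X\mapsto(f_{\mathcal X^*},\operatorname{thick}\mathcal X)$ is a bijection onto the pairs $(f,\mathcal T)$ of that corollary. Applying $\sigma$ to the second coordinate gives (b).

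If $\mathcal T$ is thick and contains $R$, then $\mathcal T^*$ contains every shift of $R$. Hence $f_{\mathcal T^*}=\infty$, which gives (c). ∎

## 5. Restriction to modules

Represent objects of $\mathsf D(R)$ by bounded above complexes $F$ of finitely generated projective modules. Morphisms are then homotopy classes of chain maps. Put
$$F^{\le0}=(\cdots\to F^{-1}\to F^0\to0),\qquad Q(F)=\operatorname{coker}(F^{-1}\to F^0).$$

**Lemma 6.** *Let $R$ be any commutative noetherian ring, and let $\mathcal M\subseteq\operatorname{mod}R$ be resolving. If $F\in\widetilde{\mathcal M}$, then $F^{\le0}$ is a projective resolution of a module in $\mathcal M$. In particular, $\widetilde{\mathcal M}\cap\operatorname{mod}R=\mathcal M$.*

*Proof.* Call $F$ *good* if $H^i(F)=0$ for $i<0$ and $Q(F)\in\mathcal M$. Projective resolutions of modules in $\mathcal M$ are good. So it suffices to show that the good complexes form a resolving subcategory of $\mathsf D(R)$.

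*Summands and isomorphisms.* Let $G$ be good, and let $\alpha:F\to G$ and $\beta:G\to F$ be chain maps with $1-\beta\alpha=dh+hd$. Then $H^i(F)=0$ for $i<0$. The endomorphism of $Q(F)$ induced by $1-\beta\alpha$ factors through $d:Q(F)\to F^1$. So the identity of $Q(F)$ factors through $Q(G)\oplus F^1\in\mathcal M$, and $F$ is good.

*Negative shifts.* If $F$ is good, then $Q(F[-1])\cong\ker(F^0\to Q(F))\in\mathcal M$. So $F[-1]$ is good.

*Extensions.* An extension of good complexes $F'$ and $F''$ is represented by a degreewise split exact sequence $0\to F'\to F\to F''\to0$. Apply $(-)^{\le0}$ and take cohomology. We find that $H^i(F)=0$ for $i<0$, and that $0\to Q(F')\to Q(F)\to Q(F'')\to0$ is exact. So $F$ is good. ∎

*Proof of Theorem 1(d).* The first assertion is Lemma 6. Put $\mathcal X=\widetilde{\mathcal M}$. We compare the coordinates of $\Theta(\mathcal X)$ and $\delta(\mathcal M)$.

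By the Auslander–Buchsbaum formula and (4),
$$\varphi_{\mathcal M}(\mathfrak p)\ \le\ \sup_{M\in\mathcal M}(\operatorname{ht}\mathfrak p-\operatorname{depth}M_{\mathfrak p})\ \le\ f_{\mathcal X^*}(\mathfrak p).\tag{5}$$
Let $n$ be an integer with $0\le n\le f_{\mathcal X^*}(\mathfrak p)$. By Corollary 5, $K(\mathfrak p)[-n]\in\mathcal X^*$. So $F=\operatorname{Hom}_R(K(\mathfrak p),R)[n]$ lies in $\mathcal X$.

This complex of free modules starts with $F^{-n}=R$, and its differentials have entries in $\mathfrak p$. By Lemma 6, $F^{\le0}$ is a finite free resolution of a module $M\in\mathcal M$. It is minimal at $\mathfrak p$, so $\operatorname{pd}M_{\mathfrak p}=n$. Hence $\varphi_{\mathcal M}(\mathfrak p)\ge n$, and equality holds throughout (5).

For the second coordinate, we have
$$\operatorname{thick}\mathcal X=\operatorname{thick}\mathcal M=\operatorname{thick}(\mathcal M\cap\mathrm{CM}).$$
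The first equality holds because $\operatorname{thick}\mathcal M$ is a resolving subcategory containing $\mathcal M$. For the second, let $M\in\mathcal M$. Since $M^*$ is bounded, a high syzygy $N$ of $M$ satisfies $\operatorname{Ext}_R^{>0}(N,R)=0$. By (4), both $N$ and $R$ lie in $\mathcal M\cap\mathrm{CM}$, and $M\in\operatorname{thick}\{R,N\}$. ∎

This completes the proof of Theorem 1.

## 6. Two remarks

Neither remark is needed for the proof above.

**The map $\Theta$ is the one constructed in [T].** There the first coordinate is the supremum of $\operatorname{pd}P_{\mathfrak p}=\sup(P^*)_{\mathfrak p}$ over the perfect complexes $P\in\mathcal X$. This equals $f_{\mathcal X^*}(\mathfrak p)$ by the last assertion of Corollary 5. The second coordinate in [T] comes from the thick closure of the maximal Cohen–Macaulay complexes in $\mathcal X$, which are those with $\sup X^*\le0$. This closure is $\operatorname{thick}\mathcal X$, because $X[-n]$ is such a complex for $X\in\mathcal X$ and $n\gg0$.

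**The theorem of Dao and Takahashi follows.** We used only the formula for $\delta$, not its bijectivity. Injectivity follows from Theorem 1(b) and (d).

By grade sensitivity of the Koszul complex [BH, §1.6], $K(\mathfrak p)^*[n]$ has no negative cohomology exactly when $n\le\operatorname{grade}\mathfrak p$. So the proof of (d) shows that $\varphi_{\mathcal M}$ is grade-consistent.

Conversely, let $f$ be grade-consistent and let $W\subseteq V$ be specialization-closed. Put $\mathcal X=\Theta^{-1}(f,W)$ and $\mathcal M=\mathcal X\cap\operatorname{mod}R$. Then $\mathcal M$ is resolving and $\widetilde{\mathcal M}\subseteq\mathcal X$. If $F\in\mathcal X$ has no negative cohomology, there is an exact triangle
$$F\to Q(F)\to F^{>0}[1]\to F[1].$$
Its third term is a bounded complex of projectives in nonnegative degrees, so it lies in every resolving subcategory. Hence $Q(F)\in\mathcal M$, and then $F\in\widetilde{\mathcal M}$. Apply this to the complexes $K(\mathfrak p)^*[f(\mathfrak p)]$, and to $X[-n]$ for $X\in\mathcal X$ and $n\gg0$. We obtain $\delta(\mathcal M)=\Theta(\widetilde{\mathcal M})=(f,W)$.
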